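# A short proof that mixing times of Cayley graphs are sensitive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hermon and Kozma constructed sets of transpositions $S\subset S'\subset S^3$ in $\mathfrak S_n$ such that the random walk generated by $S'$ mixes more slowly than the walk generated by $S$, by a factor of order at least $\log\log n$. We give a short proof based on a different example. Its only external input about mixing is the classical bound for random transpositions. The same argument shows that weights in $\{1,1+\delta\}$ can slow mixing by a factor of order $\log\log n/\log(2/\delta)$, improving their factor $\delta^4\log\log n$.

## 1. Introduction

Let $S$ be a set of transpositions generating $\mathfrak S_n$. Let $s_1,s_2,\dots$ be independent, each equal to the identity with probability $1/2$ and otherwise uniform in $S$. At time $t$, the lazy walk on $\mathrm{Cay}(\mathfrak S_n,S)$ has the law of $\sigma_t=s_t\cdots s_1$. Its total variation distance $d(t)$ from the uniform law is non-increasing, and $t_{\rm mix}(S)=\min\{t:d(t)\le 1/4\}$. Throughout, $n$ is sufficiently large and $c,C$ are positive absolute constants.

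**Theorem 1.** *There are generating sets of transpositions $S\subset S'\subset S^3$ in $\mathfrak S_n$ such that*
$$t_{\rm mix}(S)\le Cn^2\qquad\text{and}\qquad t_{\rm mix}(S')\ge cn^2\log\log n .$$
*Moreover:*

*(a) $|S|\sim n^2/2$ and $|S'\setminus S|\le n^{o(1)}$.*

*(b) Each element of $S'\setminus S$ can be written as $pqp$ with $p,q\in S$, in such a way that different elements use disjoint pairs $\{p,q\}$.*

The inclusions make the identity map a $(3,0)$-quasi-isometry between the two Cayley graphs, and $\log\log n\sim\log\log\log|\mathfrak S_n|$. So Theorem 1 contains the main theorem of Hermon and Kozma [6, Theorem 1].

Properties (a) and (b) give the two further features they record for their example: $|S'|-|S|\le\sqrt{|S|}$, and each old generator is used at most twice in expressing the new ones. Thus the two walks have comparable Dirichlet forms (see Section 7).

Given weights $w$ on $S$, define $t_{\rm mix}(S,w)$ in the same way, choosing generators with probability proportional to $w$.

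**Theorem 2.** *For $(\log n)^{-1/4}\le\delta\le1$ there are a generating set of transpositions $S\subset\mathfrak S_n$ and weights $w:S\to\{1,1+\delta\}$ such that*
$$t_{\rm mix}(S)\le Cn^2\log(2/\delta)\qquad\text{and}\qquad t_{\rm mix}(S,w)\ge cn^2\log\log n .$$

### Previous work

Ding and Peres [5] showed that bounded changes of conductances can change the order of the mixing time of a bounded degree graph. Hermon and Peres [7] obtained the optimal factor in that setting. These examples are not transitive. They rest on the observation of Lyons [9] and Benjamini [1] that such a change can alter the direction in which a walk escapes along a tree.

Hermon and Kozma [6] settled the transitive case. Their weighted result [6, Theorem 2] gives a ratio of order $\delta^4\log\log n$, which diverges only when $\delta\gg(\log\log n)^{-1/4}$. I know of no later simplification of their example, which Benjamini [2] calls "remarkable, yet involved".

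That example attaches about $\log\log n$ layers of stretched binary trees, each layer with its own depth and stretch, to a large clique. The analysis uses Cheeger's inequality, electrical networks, large deviations, harmonic measure on weighted trees, an occupation time estimate, a coupling of interchange processes, and a transfer from continuous to discrete time.

### What is new

We keep the general plan of [6]: attach a small gadget to a large clique, let particles move faster in the larger parts of the gadget, and trap one particle by changing its drift. The gadget and its analysis are new.

1. The gadget projects exactly onto a time-changed random walk in a triangle of $\mathbb Z^2$. The lower bound then needs only the law of large numbers and Markov's inequality (Section 3).
2. The escape of *all* particles is proved on all scales at once, by interpolating between two exponential functions (Section 4).
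3. Escape implies mixing because the permutations that move the gadget off itself form a single double coset (Section 5).

We quote one classical fact.

**(RT)** *The lazy walk generated by all transpositions of an $N$-element set is at total variation distance $o(1)$ from uniform after $N^{3/2}$ or more steps.*

Diaconis and Shahshahani [4] proved that $(\frac12+\varepsilon)N\log N$ swaps of two independent uniform points suffice; an elementary $O(N\log N)$ bound is in [8, §8.2]. A step of the lazy walk is such a swap with probability $N/(2N-2)\ge\frac12$ and otherwise does nothing, so (RT) follows.

## 2. The construction

We identify a set of transpositions with the edge set of a graph on $[n]$. Put $m=\lfloor(\log n)^{1/3}\rfloor$. For $z=(x,y)\in\mathbb Z^2$ write $|z|=x+y$ and $\ell(z)=2x-3y$, and let $e_1,e_2$ be the unit vectors. Define a square and a triangle by
$$Q=\{m,\dots,m^2\}^2,\qquad \Delta=\{z\in\mathbb Z^2:\ y>m,\ \ \ell(z)>0,\ \ x<m^2\}.$$
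On $\Delta$ we have $m<y<x<m^2$, so $Q$ contains $\Delta$ and all its lattice neighbours.

Let $r_k$ be the power of two with $k/2<r_k\le k$, and put $N_k=2^k/r_k$. Then $N_{k-1}$ divides $N_k$, and $N_{k-1}>4r_k$ for $k\ge 2m$. To each $z\in Q$ attach a *cell*
$$V_z=\{z\}\times\mathbb Z/N_{|z|}\mathbb Z .$$
The cells have at most $m^4\,4^{m^2}=n^{o(1)}$ points in total, and we regard them as disjoint subsets of $[n]$. The *gadget* and the *clique* are
$$D=\bigcup_{z\in\Delta}V_z,\qquad K=[n]\setminus D .$$

The set $S$ consists of the following edges.

**(E1)** All pairs inside $K$, and all pairs inside a single cell.

**(E2)** The pairs $\{(z,j),\,(z-e_i,\,j+a)\}$, for $i\in\{1,2\}$ and $1\le a\le r_{|z|}$.

The set $S'$ is obtained by adding the following edges.

**(E3)** The pairs $\{(z,j),\,(z-e_1,\,j-a)\}$, for $1\le a\le r_{|z|}$.

In (E2) and (E3), both lattice points lie in $Q$, the residue $j$ ranges over $\mathbb Z/N_{|z|}\mathbb Z$, and $j\pm a$ is reduced modulo $N_{|z|-1}$. For fixed $z$ and $j$, the residues $j\pm a$ are all distinct.

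Following (E2) edges downwards leads from any point of $D$ to $K$. So the graph is connected and $S$ generates $\mathfrak S_n$. Every edge not inside $K$ joins two points of cells, which gives (a).

For (b), the (E3) edge with parameters $(z,j,a)$ forms a triangle with
$$p=\{(z,j),(z,j-2a)\}\in S,\qquad q=\{(z,j-2a),(z-e_1,j-a)\}\in S,$$
so as a transposition it equals $pqp$. The edge $p$ determines $(z,j,a)$ because $0<2a<N_{|z|}/2$. So does $q$, which is the (E2) edge with $i=1$ and parameters $(z,j-2a,a)$. This proves (b). Since $s=s^3$ for $s\in S$, we also get $S'\subset S^3$.

**The motion of one particle.** The particle started at $v$ is $X_t=\sigma_t(v)$. It is a Markov chain that crosses each incident edge with probability $1/(2|S|)$ per step, or $1/(2|S'|)$ for the second walk. Write $\mathbb P_v$ for its law, and let
$$\tau=\min\{t\ge0:X_t\in K\}.$$

Let $z\in\Delta$ and $k=|z|$. In $S$, a point of $V_z$ has $r_k$ neighbours in $V_{z-e_i}$ and $r_{k+1}N_{k+1}/N_k=2r_k$ neighbours in $V_{z+e_i}$. In $S'$ these numbers are doubled for $i=1$. Hence a particle anywhere in $V_z$ changes its cell by $e_1,-e_1,e_2,-e_2$ with respective probabilities
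$$\frac{r_{|z|}}{2|S|}\,(2,1,2,1)\quad\text{for }S,\qquad\qquad \frac{r_{|z|}}{2|S'|}\,(4,2,2,1)\quad\text{for }S'.\tag{1}$$
Otherwise it stays in $V_z$.

Formula (1) explains the example. The speed is proportional to $|z|$, so each doubling of $|z|$ takes about $n^2$ steps. For $S$ the drift has direction $(1,1)$, which leads out through the side $\ell=0$ after boundedly many doublings. For $S'$ it has direction $(2,1)$, which stays inside $\Delta$ for about $\log m$ doublings.

## 3. The walk generated by $S'$ is slow

Start a particle at a point $v\in V_{(4m,2m)}$, and let $(x_t,y_t)$ be the index of its cell at time $\min(t,\tau)$.

By (1), the successive cells it visits form a random walk on $\mathbb Z^2$, stopped on leaving $\Delta$, whose steps are i.i.d. with mean $(\frac29,\frac19)$. For the unstopped walk, both $y-m$ and $\ell$ start at $m$ or above and have mean increment $\frac19$. By the strong law of large numbers, a random walk with positive drift is almost surely bounded below. The step law does not depend on $n$, and $m\to\infty$. Therefore the probability of ever reaching $\{y\le m\}$ or $\{\ell\le0\}$ is $o(1)$.

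The only other exit from $\Delta$ is at $x=m^2$. By (1), the mean increment of $x_t$ at $z\in\Delta$ is $r_{|z|}/|S'|\le 2x/|S|$. Thus $\mathbb E x_t\le 4m\,e^{2t/|S|}$. For $t_*=\lfloor\frac14|S|\log m\rfloor$, Markov's inequality gives
$$\mathbb P_v(x_{t_*}=m^2)\le 4m^{-1/2}=o(1).$$

So $\sigma_{t_*}(v)\in D$ with probability $1-o(1)$. A uniform permutation sends $v$ into $D$ with probability $|D|/n=o(1)$. Hence $d(t_*)\to1$, and
$$t_{\rm mix}(S')>t_*\sim\tfrac1{24}\,n^2\log\log n .$$

## 4. Under $S$, every particle leaves the gadget quickly

**Lemma 3.** *For the walk generated by $S$ there is $T\le Cn^2$ such that $\sum_{v\in D}\mathbb P_v(\tau>T)=o(1)$.*

*Proof.* For $f:Q\to\mathbb R$ and $z\in\Delta$, let $Pf(z)$ be the mean of $f$ at the cell reached in one step from $V_z$. If $f(z)$ is a constant multiple of $e^{\alpha x+\beta y}$, then (1) gives
$$Pf(z)=\Big(1+\frac{r_{|z|}}{2|S|}\big(\varphi(\alpha)+\varphi(\beta)\big)\Big)f(z),\qquad\text{where }\ \varphi(u)=2e^u+e^{-u}-3.\tag{2}$$
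The function $\varphi$ is convex and satisfies
$$\varphi(-\log2-u)=\varphi(u),\qquad\qquad \varphi(u)\le u+3u^2\quad(|u|\le1).$$
The inequality follows from $e^u\le1+u+u^2$ for $|u|\le 1$.

Put $\theta=1/40$ and define
$$h(z)=e^{\theta\ell(z)},\qquad g(z)=\frac{2^{-m-|z|}}{h(z)},\qquad f_\lambda=h^{1-\lambda}g^{\lambda}\quad(0\le\lambda\le1).$$
On $\Delta$ we have $h\ge1$, so $h$ is a trivial bound on the survival probability. We deform it into the bound $g$, which is small enough to sum over all particles.

Each $f_\lambda$ has the form required in (2), with exponents $(\alpha,\beta)$ affine in $\lambda$. So $\psi(\lambda)=\varphi(\alpha)+\varphi(\beta)$ is convex. The exponents of $h$ are $(2\theta,-3\theta)$, and those of $g$ are $(-\log2-2\theta,\,-\log2+3\theta)$. Therefore
$$\psi(1)=\psi(0)\le-\theta+39\theta^2=-\theta^2,$$
and by convexity $\psi\le-\theta^2$ on all of $[0,1]$.

On $\Delta$ we have $\ell(z)\le2|z|$ and $m\le|z|$, so
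$$\log(h/g)=2\theta\ell(z)+(m+|z|)\log2\le2|z|\le4r_{|z|}.$$
Together with (2), this shows that on $\Delta$
$$Pf_\lambda\le \exp\Big(\frac{r_{|z|}\psi(\lambda)}{2|S|}\Big)f_\lambda\le (g/h)^{\lambda'-\lambda}f_\lambda=f_{\lambda'}\qquad\text{whenever }\ 0\le\lambda'-\lambda\le\frac{|\psi(\lambda)|}{8|S|}.\tag{3}$$

Take $T=8|S|/\theta^2$ and $\lambda_t=t/T$. We claim that
$$\mathbb P_v(\tau>t)\le f_{\lambda_t}(z)\qquad(z\in Q,\ v\in V_z,\ 0\le t\le T).$$
For $z\notin\Delta$ the left side is zero. For $z\in\Delta$ the claim holds at $t=0$ because $h\ge1$. It passes from $t$ to $t+1$ by conditioning on the first step and applying (3).

Since $f_1=g$ and $|V_z|\le2^{|z|}$, we conclude that
$$\sum_{v\in D}\mathbb P_v(\tau>T)\le\sum_{z\in\Delta}2^{|z|}g(z)\le m^4\,2^{-m}=o(1).\qquad\blacksquare$$

## 5. Leaving the gadget implies mixing

**Lemma 4.** *Let $[n]=D\sqcup K$. Let $S$ consist of all edges inside $K$ and $b$ edges meeting $D$, where $|D|+b\le n^{o(1)}$. If $T\le n^2\log n$ and $\sum_{v\in D}\mathbb P_v(\tau>T)=o(1)$, then $d(T+2\lceil n^{3/2}\rceil)=o(1)$.*

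*Proof.* Let $\Omega=\{\sigma\in\mathfrak S_n:\sigma(D)\subset K\}$. Its uniform measure is at least $1-|D|^2/n=1-o(1)$.

*Step 1: $\sigma_T\in\Omega$ with probability $1-o(1)$.* Start a particle $X$ at any point of $K$. Let $Y$ start at the same point and use the same transpositions, but ignore those meeting $D$. Then $X$ and $Y$ agree until $X$ enters $D$.

At each step, $Y$ is resampled uniformly from $K$ with probability $\rho=|K|/(2|S|)$ and otherwise stays put. So $\mathbb P(Y_t=u)\le1/|K|+(1-\rho)^t$ for every $u\in K$. Summing over times and over the edges from $K$ to $D$, the probability that $X$ enters $D$ within $T$ steps is at most
$$\frac b{2|S|}\sum_{t=0}^{T-1}\Big(\frac1{|K|}+(1-\rho)^t\Big)\le\frac b{|K|}\Big(\frac T{2|S|}+1\Big)\le n^{-1+o(1)}.$$
The Markov property at $\tau$ and a union bound now give
$$\mathbb P(\sigma_T\notin\Omega)\le\sum_{v\in D}\mathbb P_v(\tau>T)+|D|\,n^{-1+o(1)}=o(1).$$

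*Step 2: shuffling the clique before and after.* Let $H$ be the group of permutations fixing $D$ pointwise, and let $t_0=\lceil n^{3/2}\rceil$. In the first $t_0$ and the last $t_0$ factors of $\sigma_{T+2t_0}$, replace each edge meeting $D$ by an independent uniform edge inside $K$. The probability that anything is replaced is at most $t_0b/|S|=o(1)$.

After the replacement, these two blocks are lazy random transposition walks on $K$. By (RT), the law of $\sigma_{T+2t_0}$ is therefore within $o(1)$ of the law of $U_1\sigma_TU_2$, where $U_1,U_2$ are uniform in $H$ and the three factors are independent.

*Step 3: $\Omega$ is a single double coset of $H$.* Clearly $H\Omega H=\Omega$. Given $\sigma,\sigma'\in\Omega$, their restrictions to $D$ are injections into $K$. So some $\eta\in H$ satisfies $\eta\sigma=\sigma'$ on $D$. Then $(\eta\sigma)^{-1}\sigma'\in H$, which means that $\sigma'\in H\sigma H$.

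For each $\sigma\in\Omega$, the law of $U_1\sigma U_2$ is invariant under left and right multiplication by $H$, and hence is uniform on $\Omega$. By Step 1, $U_1\sigma_TU_2$ is within $o(1)$ of uniform on $\Omega$, and so within $o(1)$ of uniform on $\mathfrak S_n$. Step 2 finishes the proof. $\blacksquare$

Lemmas 3 and 4 give $t_{\rm mix}(S)\le Cn^2$. With Sections 2 and 3, **this proves Theorem 1.**

## 6. Weights close to one: proof of Theorem 2

Construct $S$ as in Section 2, but with $\ell(z)=2x-(2+\delta)y$. We still have $m<y<x<m^2$ on $\Delta$. Give weight $1+\delta$ to the (E2) edges with $i=1$, and weight $1$ to all other edges. Let $W\ge|S|$ be the total weight.

**Lower bound.** For the weighted walk, the probabilities in (1) become
$$\frac{r_{|z|}}{2W}\,(2+2\delta,\ 1+\delta,\ 2,\ 1).$$
Start again in $V_{(4m,2m)}$, where $y-m$ and $\ell$ are both at least $m$. At a change of cell, the increment $\zeta$ of either quantity satisfies $|\zeta|\le3$ and $\mathbb E\zeta\ge\delta/9$. With $\mu=\delta/81$,
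$$\mathbb Ee^{-\mu\zeta}\le1-\mu\delta/9+9\mu^2=1.$$
By the maximal inequality for nonnegative supermartingales, the probability that either quantity ever falls $m$ below its initial value is at most $2e^{-\delta m/81}=o(1)$.

The mean increment of $x_t$ is still at most $2x/|S|$. As in Section 3, we get $d(t_*)\to1$ for the weighted walk.

**Upper bound.** In the proof of Lemma 3 take $\theta=\delta/40$. Then
$$\psi(1)=\psi(0)=\varphi(2\theta)+\varphi(-(2+\delta)\theta)\le-\delta\theta+39\theta^2=-\theta^2,$$
and (3) holds as before. Since $f_{1/2}$ is a multiple of $2^{-|z|/2}$, we also have $\psi(\frac12)=4\sqrt2-6<-\frac13$. Convexity on each half of $[0,1]$ gives
$$-\psi(\lambda)\ge\gamma(\lambda):=\theta^2+\tfrac12\min(\lambda,1-\lambda).$$
So (3) allows the faster schedule
$$\lambda_0=0,\qquad\lambda_{t+1}=\min\Big\{1,\ \lambda_t+\frac{\gamma(\lambda_t)}{8|S|}\Big\}.$$

A step within $[0,\frac12]$ multiplies $\gamma(\lambda_t)$ by $1+1/(16|S|)$. A step within $[\frac12,1)$ multiplies it by $1-1/(16|S|)$. Since $\theta^2\le\gamma\le1$, we reach $\lambda_T=1$ at some time $T=O(|S|\log(1/\theta))=O(n^2\log(2/\delta))$.

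The rest of the proof of Lemma 3 is unchanged, and Lemma 4 gives $t_{\rm mix}(S)\le Cn^2\log(2/\delta)$. $\blacksquare$

The same ratio holds in continuous time. The process with rates $w$ at time $t$ is the lazy walk after a Poisson number of steps with mean $2Wt$, and $W\sim|S|$. Our bounds show that the distances tend to $1$ and to $0$ respectively, so they carry over by concentration of the Poisson law.

## 7. Why properties (a) and (b) matter

For $F:\mathfrak S_n\to\mathbb R$, put $\|F\|_s^2=\sum_\sigma(F(\sigma s)-F(\sigma))^2$. The triangle inequality gives $\|F\|_{pqp}\le2\|F\|_p+\|F\|_q$. By (b) and Cauchy–Schwarz,
$$\sum_{s\in S}\|F\|_s^2\le\sum_{s\in S'}\|F\|_s^2\le6\sum_{s\in S}\|F\|_s^2 .$$
By (a), $|S'|\sim|S|$. So the Dirichlet forms of the two walks in Theorem 1 agree up to a constant factor.

Without these properties, one can slow a walk simply by diluting its generators. Let $S$ be the star on $[n-1]$ centred at $1$, together with the edge $\{2,n\}$. Let $S'$ be the clique on $[n-1]$ together with the same edge. Then $S\subset S'\subset S^3$.

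The comparison theorem of Diaconis and Saloff-Coste [3] says that if all pairs of vertices are joined by paths of length at most $L$, with at most $B$ paths through any edge, then $t_{\rm mix}(S)=O((LB|S|/n+n)\log n)$. Here $L=3$ and $B\le2n$, so $t_{\rm mix}(S)=O(n\log n)$. Under $S'$, the particle at $n$ stays fixed for $|S'|$ steps with probability at least $\frac12$, so $t_{\rm mix}(S')\ge cn^2$.

This pair already satisfies the literal statement of [6, Theorem 1], with ratio at least $cn/\log n$. However, it says nothing about walks with comparable Dirichlet forms, which is the substance of [6]. That is why Theorem 1 includes (a) and (b).

As in [6], our Cayley graphs have unbounded degree. We do not treat the separate non-transitive result [6, Theorem 3].

## References

1. I. Benjamini, Instability of the Liouville property for quasi-isometric graphs and manifolds of polynomial volume growth, *J. Theoret. Probab.* 4 (1991), 631–637.
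2. I. Benjamini, Sensitivity of mixing times, an example, arXiv:2105.05766.
3. P. Diaconis and L. Saloff-Coste, Comparison techniques for random walk on finite groups, *Ann. Probab.* 21 (1993), 2131–2156.
4. P. Diaconis and M. Shahshahani, Generating a random permutation with random transpositions, *Z. Wahrsch. Verw. Gebiete* 57 (1981), 159–179.
5. J. Ding and Y. Peres, Sensitivity of mixing times, *Electron. Commun. Probab.* 18 (2013), no. 88.
6. J. Hermon and G. Kozma, Sensitivity of mixing times of Cayley graphs, *Canad. J. Math.* 76 (2024), 1400–1431; arXiv:2008.07517.
7. J. Hermon and Y. Peres, On sensitivity of mixing times and cutoff, *Electron. J. Probab.* 23 (2018); arXiv:1610.04357.
8. D. A. Levin and Y. Peres, *Markov Chains and Mixing Times*, 2nd ed., with contributions by E. L. Wilmer, American Mathematical Society, 2017.
9. T. Lyons, Instability of the Liouville property for quasi-isometric Riemannian manifolds and reversible Markov chains, *J. Differential Geom.* 26 (1987), 33–66.
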